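\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cD}{\mathcal D}
\newcommand{\Sob}[1]{\dot L^{#1}_{1,1/2}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[The gap between the Dirichlet and Regularity problems]
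{The gap between the Dirichlet and the Regularity problem for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=\Div(A\nabla\cdot)-\partial_t$ have bounded measurable coefficients. On Lipschitz cylinders and on Lewis--Murray graph domains a dichotomy is known: if the adjoint Dirichlet problem $(D_{L^*})_{p'}$ is solvable, then the Regularity problem is solvable either in $L^p$ or in no $L^q$.

We extend the dichotomy to domains with Ahlfors regular boundary, which may move in time and need not satisfy any corkscrew or connectivity condition. We show that its second alternative does occur, already on the half-space and for continuous, diagonal, time-independent coefficients. The example also disproves the elliptic Dirichlet--Regularity duality on the half-space. Finally, we determine which alternative holds on an arbitrary $\Lip(1,1/2)$ graph domain: $(R_L)_p$ is solvable if and only if $(D_{L^*})_{p'}$ is solvable, the graph satisfies the Lewis--Murray condition, and an $L^1$ estimate holds for the $n-1$ coordinate functions. For coefficients satisfying the Dahlberg--Kenig--Pipher condition the last requirement can be dropped.
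\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the duality between two boundary value problems for
\[
L=\Div(A\nabla\cdot)-\partial_t\qquad\text{and}\qquad L^*=\Div(A^T\nabla\cdot)+\partial_t
\]
on an open set $\Omega\subset\R^n\times\R$, $n\ge2$. The matrix $A=A(X,t)$ is real, bounded, measurable and uniformly elliptic. The Regularity problem $(R_L)_p$ asks for an $L^p$ bound on the non-tangential maximal function $N[\nabla u]$ when the datum has one spatial derivative and half a time derivative in $L^p$. One would like it to be equivalent to the $L^{p'}$ Dirichlet problem $(D_{L^*})_{p'}$, which is much better understood. Both problems are stated in Definition \ref{D:problems}.

For elliptic operators on Lipschitz domains, Kenig and Pipher \cite{KP} proved that $(R_L)_p$ implies $(D_{L^*})_{p'}$. Shen \cite{She} proved the converse under the additional hypothesis that $(R_L)_q$ is solvable for some $q$, and recorded the unconditional converse as an open problem. For extensions to rough domains see \cite{MT,GMT}. Gallegos \cite{Gal} showed that the converse can fail on a rough domain. His obstruction is geometric, and to our knowledge no example was known on a Lipschitz domain.

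For parabolic operators, Dindo\v s and Dyer \cite{DD} proved $(R_L)_p\Rightarrow(D_{L^*})_{p'}$ on $\Lip(1,1/2)$ domains. Dindo\v s and E.~Nystr\"om \cite{DN} proved Shen's dichotomy on Lipschitz cylinders. When $q<p$ they also treated cylinders over uniform domains with Ahlfors regular boundary. They asked whether the full result holds on rough cylinders and on time-varying domains. Recently Dindo\v s \cite{D} extended it to graph domains satisfying the Lewis--Murray condition.

We address three questions. On which domains does the dichotomy hold? Can the hypothesis $(R_L)_q$ be removed? If not, what exactly must be added to $(D_{L^*})_{p'}$?\medskip

Let us describe the new ingredients. In \cite{DN} the Lipschitz assumption comes from an interpolation theorem whose proof uses Fourier analysis on the boundary. We replace it by a decomposition of $\Sob p$ into Lipschitz atoms, obtained by Whitney truncation as for Haj\l asz spaces \cite{BD}. The half derivative is measured by a first-difference square function in $t$ alone, and the truncations then need only an $L^1$ estimate. Shen's good-$\lambda$ argument is applied to one atom at a time.

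The counterexample uses the classical fact that bounded pure second derivatives do not control a mixed one (cf.\ \cite{dLM}). We choose the solution first and read off the coefficient from it.

The characterization is a theorem of local $T(1)$ type, in the spirit of \cite{DJ,Chr}. As in \cite{MPT,Fen}, we dualize against a solution of the adjoint Poisson problem. The new step is the treatment of the main term when $A$ has no regularity. We write it through two fluxes between Whitney regions, and correct these by a dyadic martingale so that they cancel in pairs up to a summable error.\medskip

We now state the results. \emph{Admissible} domains are introduced in Definition \ref{D:adm}. They include all $\Lip(1,1/2)$ graph domains. They also include every cylinder $\mathcal O\times\R$ such that $\partial\mathcal O$ is $(n-1)$-Ahlfors regular and either $\mathcal O$ is bounded or $\partial\mathcal O$ is unbounded.

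\begin{theorem}\label{T:dich}
Let $\Omega$ be admissible and $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $(R_L)_p$ is solvable.
\item[(ii)] $(D_{L^*})_{p'}$ is solvable, and $(R_L)_q$ is solvable for some $1<q<\infty$.
\item[(iii)] $(D_{L^*})_{p'}$ is solvable, and the $L^1$ estimate \eqref{A} holds for atoms.
\end{itemize}
In this case there is $\eps>0$ such that $(R_L)_q$ is solvable for all $1<q<p+\eps$.
\end{theorem}

The second hypothesis in (ii) cannot be removed. We write $u_f$ for the solution with datum $f$.

\begin{theorem}\label{T:counter}
Let $\vartheta:(0,1]\to(0,1/2]$ be nondecreasing, with $\int_0^1\vartheta(r)^2\,dr/r=\infty$. There is $\mu=\mu(x_1,x_n)\in C^\infty(\R^n_+)$, with $|\mu-1|\le\vartheta(x_n)$ for $x_n\le1$ and $\mu=1$ for $x_n\ge1$, such that the following holds for $A=\operatorname{diag}(\mu,1,\dots,1)$ on $\R^n_+\times\R$.
\begin{itemize}
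\item[(i)] $(D_L)_p$ and $(D_{L^*})_p$ are solvable for all $1<p<\infty$.
\item[(ii)] For every $f\in C_c^\infty$ we have $N[\nabla u_f]=\infty$ a.e.\ on $\{\partial_1f\ne0\}$. In particular, $(R_L)_q$ is not solvable for any $q$.
\end{itemize}
Both statements also hold for the elliptic operator $\Div(A\nabla\cdot)$ on $\R^n_+$.
\end{theorem}

If the integral of $\vartheta^2/r$ converges, such an $A$ is a Carleson perturbation of the identity, and the elliptic Regularity problem is solvable for some exponent \cite{KP2,DFM}. So the condition on $\vartheta$ is sharp.

Now let $\varphi:\R^{n-1}\times\R\to\R$ be $\Lip(1,1/2)$, and let
\begin{equation}\label{graph}
\Omega=\{(x,x_n,t):x_n>\varphi(x,t)\}.
\end{equation}
The Lewis--Murray condition \cite{LM} is
\begin{equation}\label{LM}\tag{LM}
\sup_{Q=Q'\times I}\frac1{|Q|}\int_{Q'}\iint_{I\times I}\frac{|\varphi(x,t)-\varphi(x,s)|^2}{|t-s|^2}\,ds\,dt\,dx<\infty,
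\end{equation}
where the supremum is over parabolic cubes. It is equivalent to $D_t^{1/2}\varphi$ lying in parabolic $\BMO$; see \cite[Section 2]{DDH}.

We say that $L$ satisfies the \emph{testing condition} if, for every parabolic ball $B$ centred on $\partial\Omega$ and every $j\le n-1$, there is a solution $U$ of $LU=0$ in $B\cap\Omega$, continuous up to $B\cap\partial\Omega$, such that
\begin{equation}\label{T}\tag{T}
U=x_j\ \text{ on }B\cap\partial\Omega,\qquad \|N[\one_B\nabla U]\|_{L^1(\partial\Omega)}\le C\sigma(B\cap\partial\Omega).
\end{equation}

\begin{theorem}\label{T:T1}
Let $\Omega$ be as in \eqref{graph} and $1<p<\infty$. Then $(R_L)_p$ is solvable if and only if $(D_{L^*})_{p'}$ is solvable and both \eqref{LM} and \eqref{T} hold.
\end{theorem}

Thus no time-dependent datum has to be tested. Also, if \eqref{LM} fails, then the Regularity problem is unsolvable for every operator and every exponent. For the heat equation, \eqref{LM} is known to be necessary even for the Dirichlet problem \cite{BHMN}.

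If the first $n-1$ columns of $A$ are divergence free, then \eqref{T} holds with $U=x_j$. Our proof also covers the Dahlberg--Kenig--Pipher condition, in its weak form. Let $\delta$ be the parabolic distance to $\partial\Omega$ and let $B_Z=B(Z,\delta(Z)/2)$.

\begin{theorem}\label{T:DKP}
Let $\Omega$ be as in \eqref{graph} and assume \eqref{LM}. Suppose that
\[
\Big(\fint_{B_Z}\Big|A-\fint_{B_Z}A\Big|^2\Big)\frac{dZ}{\delta(Z)}
\]
is a Carleson measure, of any norm. Then for each $1<p<\infty$, $(R_L)_p$ is solvable if and only if $(D_{L^*})_{p'}$ is solvable.
\end{theorem}

The Regularity problem under a Carleson condition was solved in \cite{DHP,MPT} for elliptic operators, and in \cite{DLP} on Lipschitz cylinders. The time-varying case is left open in \cite{DLP} and is described as work in progress in \cite{D}.

In summary, on graph domains
\[
(R_L)_p\iff(D_{L^*})_{p'}+\eqref{LM}+\eqref{T},\qquad\text{while}\qquad (D_{L^*})_{p'}\nRightarrow(R_L)_p .
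\]
We do not know an analogue of Theorem \ref{T:T1} on general admissible domains. There, condition (iii) of Theorem \ref{T:dich} is our best substitute.

Section \ref{S:def} contains the definitions and the atomic decomposition. Sections \ref{S:par} and \ref{S:RH} contain the estimates for solutions. Theorem \ref{T:dich} is proved in Section \ref{S:dich}, Theorem \ref{T:counter} in Section \ref{S:counter}, and Theorems \ref{T:T1} and \ref{T:DKP} in Section \ref{S:T1}.

\section{Basic definitions}\label{S:def}

\subsection{Domain}
We use the metric $d((X,t),(Y,s))=\max(|X-Y|,|t-s|^{1/2})$ and its open balls $B(Z,r)$. Distances and Lipschitz constants refer to $d$. The symbol $\nabla$ is the spatial gradient. We put $\Sigma=\partial\Omega$, $\delta=\dist(\cdot,\Sigma)$, and $\Delta(z,r)=\Sigma\cap B(z,r)$ for $z\in\Sigma$.

\begin{definition}\label{D:adm}
An open set $\Omega\subset\R^n\times\R$ is \emph{admissible} if there are
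\begin{itemize}
\item a closed set $E\subset\R^n$ of positive diameter, with $\mathcal H^{n-1}(E\cap B(x,r))\approx r^{n-1}$ for $x\in E$ and $0<r<\diam E$,
\item a bi-Lipschitz bijection $\pi:E\times\R\to\Sigma$ that preserves the time coordinate.
\end{itemize}
If $E$ is bounded, we also require $\delta\lesssim\diam E$ in $\Omega$.
\end{definition}

We fix $\pi$ and use it to identify $\Sigma$ with $E\times\R$. For a cylinder $\pi$ is the identity, and for \eqref{graph} it is the graph map. The curves $\pi(\{x\}\times\R)$ are called \emph{fibres}. Let $d\sigma=d\mathcal H^{n-1}\,dt$. Fix $R_0\approx\diam E$, possibly infinite, such that $\delta\le R_0/10$ in $\Omega$. Then
\[
\sigma(\Delta(z,r))\approx r^2\min(r,R_0)^{n-1},
\]
so $\sigma$ is doubling and $\sigma(\Sigma)=\infty$. We write $M$ for the uncentred maximal operator on $\Sigma$, $M_qf=M(|f|^q)^{1/q}$, and $M^t$ for the maximal operator along fibres.

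Let $\Gamma(z)=\{Z\in\Omega:d(Z,z)<2\delta(Z)\}$. With $\sup\emptyset=0$, set
\[
N_{\sup}[u](z)=\sup_{\Gamma(z)}|u|,\qquad N[u](z)=\sup_{Z\in\Gamma(z)}\Big(\fint_{B(Z,\delta(Z)/4)}|u|^2\Big)^{1/2}.
\]
Each $Z$ lies in $\Gamma(\xi)$ for all $\xi$ in a surface ball of radius $\delta(Z)$. Summing over a Whitney covering therefore gives
\begin{equation}\label{fubini}
\int_{\Omega\cap B(z,r)}|u|\lesssim r\int_{\Delta(z,3r)}N[u]\,d\sigma .
\end{equation}

\subsection{Half time derivative and the two problems}
A function $g\ge0$ is a \emph{spatial Haj\l asz gradient} of $f$ if $|f(x,t)-f(x',t)|\le|x-x'|(g(x,t)+g(x',t))$ for a.e.\ $x,x',t$. As in \cite{DN}, let
\[
\|f\|_{\Sob p}=\inf_g\|g\|_{L^p(\sigma)}+\|D_t^{1/2}f\|_{L^p(\sigma)},
\]
where $D_t^{1/2}$ has symbol $|\tau|^{1/2}$ and acts along fibres. On a graph the first term is comparable to $\|\nabla f\|_p$, so this is equivalent to the norm used in \cite{D}.

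Let $u_f$ and $u_f^*$ be the bounded solutions for $L$ and $L^*$ with bounded continuous datum $f$; see Section \ref{S:par}.

\begin{definition}\label{D:problems}
Let $1<p<\infty$. We say that $(D_L)_p$ is solvable if $\|N[u_f]\|_p\lesssim\|f\|_p$ for all $f\in C_c(\Sigma)$, and similarly for $L^*$. We say that $(R_L)_p$ is solvable if $\|N[\nabla u_f]\|_p\lesssim\|f\|_{\Sob p}$ for all $f\in C_c(\Sigma)\cap\Sob p$.
\end{definition}

For $z=(x,t)\in\Sigma$ put
\[
\gamma_f(z,s)=\frac1s\fint_{|\tau|<s^2}|f(x,t+\tau)-f(x,t)|\,d\tau,\qquad
S^rf(z)=\Big(\sum_{s\in2^\Z,\ s\le r}\gamma_f(z,s)^2\Big)^{1/2},
\]
and $S=S^\infty$. Strichartz's theorem \cite{Str}, applied on each fibre, gives
\begin{equation}\label{strichartz}
\|Sf\|_p\approx\|D_t^{1/2}f\|_p,\qquad f\in L^p(\sigma),\quad1<p<\infty .
\end{equation}
This homogeneous form follows from the inhomogeneous one by dilation.

\subsection{Localization and atoms}
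Define
\[
\|f\|_*=\Lip f+\sup_{z,r}\fint_{\Delta(z,r)}S^rf\,d\sigma .
\]
An \emph{atom} on a surface ball $\Delta$ is a function $a$ that vanishes off $\Delta$ and has $\|a\|_*\le1$. The estimate in Theorem \ref{T:dich}(iii) is
\begin{equation}\label{A}\tag{A}
\int_{64\Delta}N[\nabla u_a]\,d\sigma\le C\sigma(\Delta)\quad\text{for all atoms $a$ on balls $\Delta$ of radius at most $R_0$.}
\end{equation}

An \emph{$r$-cutoff} is a function $\zeta:\Sigma\to[0,1]$, supported in a ball of radius $\approx r$, with $\Lip\zeta\lesssim r^{-1}$ and with $|\partial_t\zeta|\lesssim r^{-2}$ along fibres. Such functions are obtained by mollifying Lipschitz cutoffs along fibres. Clearly $\|r\zeta\|_*\lesssim1$.

\begin{lemma}\label{L:atoms}
\begin{itemize}
\item[(i)] Let $\zeta$ be an $r$-cutoff. If $f$ vanishes at some point within distance $Cr$ of the support of $\zeta$, then $\|\zeta f\|_*\lesssim\|f\|_*$.
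\item[(ii)] An atom $a$ on $\Delta=\Delta(z_0,r)$ satisfies $|a|\lesssim r$, and $\|a\|_{\Sob q}\lesssim\sigma(\Delta)^{1/q}$ for all $1<q<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\|f\|_*=1$. Then $|f|\lesssim r$ near the support of $\zeta$, so $\Lip(\zeta f)\lesssim1$. Moreover $\gamma_{\zeta f}\le\gamma_f+Cs/r$ for $s\le r$, and $\gamma_{\zeta f}\lesssim r/s$ for $s>r$.

(ii) Leaving $\Delta$ along a fibre shows that $|a|\lesssim r$. The function $C\one_\Delta$ is a spatial Haj\l asz gradient of $a$.

If $z,z'$ lie in a ball of radius $\varrho<s$, then $|\gamma_a(z,s)-\gamma_a(z',s)|\lesssim\varrho/s$. So $(\sum_{s>\varrho}\gamma_a^2)^{1/2}$ oscillates by $O(1)$ on that ball, and it differs from $Sa$ by at most $S^\varrho a$. Hence $\|Sa\|_{\BMO}\lesssim1$. Since $\gamma_a\lesssim r/s$, the mean of $Sa$ over $C\Delta$ is $O(1)$. The John--Nirenberg inequality gives $\int_{C\Delta}(Sa)^q\lesssim\sigma(\Delta)$.

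Off $C\Delta$, the function $Sa$ vanishes except on the fibres that meet $\Delta$. On those, $Sa(x,t)\lesssim r^3|t-t_0|^{-3/2}$, where $t_0$ is the time coordinate of $z_0$. Integrate and use \eqref{strichartz}.
\end{proof}

\begin{proposition}\label{P:decomp}
Let $1<q<\infty$ and $f\in C_c(\Sigma)\cap\Sob q$. There are atoms $a_{k,i}$ on balls $\Delta_{k,i}$ such that
\[
f=C\sum_{k\in\Z}\sum_i2^ka_{k,i},\qquad\Big\|\sum_{k,i}2^k\one_{\Delta_{k,i}}\Big\|_q\lesssim\|f\|_{\Sob q}.
\]
The sums in $i$, and then the sum in $k$, converge boundedly at every point of $\Sigma$.
\end{proposition}

\begin{proof}
Assume $f\ne0$. Take a nearly optimal spatial gradient $g$ and put $\mathfrak g=Sf+M^tg$. Then $\|\mathfrak g\|_q\lesssim\|f\|_{\Sob q}$. Pass from $z=(x,t)$ to $z'=(x',t')$ through $(x,\tau)$ and $(x',\tau)$, and average over $|\tau-t|<d(z,z')^2$. This gives
\[
|f(z)-f(z')|\lesssim d(z,z')\big(\mathfrak g(z)+\mathfrak g(z')\big)\quad\text{for a.e.\ }z,z'.
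\]
Let $f_\Delta$ be the mean of $f$ over a ball $\Delta$ of radius $r$. By telescoping and continuity,
\begin{equation}\label{telescope}
|f(z)-f_\Delta|\lesssim rM\mathfrak g(z)\quad\text{for every }z\in\Delta .
\end{equation}

Fix $\lambda=2^k$. The set $O_k=\{M\mathfrak g>\lambda\}$ is open and has finite measure. Let $\rho=\dist(\cdot,\Sigma\setminus O_k)$. Take a Whitney covering of $O_k$ by balls $\Delta_{k,i}=\Delta(z_i,\rho(z_i)/4)$ of bounded overlap, and a subordinate partition of unity by $\rho(z_i)$-cutoffs $\chi_{k,i}$. Let
\[
f_k=f\ \text{ off }O_k,\qquad f_k=\sum_if_{\Delta_{k,i}}\chi_{k,i}\ \text{ on }O_k .
\]
By \eqref{telescope}, $f$ is $C\lambda$-Lipschitz off $O_k$, and $|f_{\Delta_{k,i}}-f(z)|\lesssim\lambda\,d(z,z_i)$ for $z\notin O_k$. Also $\fint_{\Delta_{k,i}}\mathfrak g\lesssim\lambda$. The usual estimates for a Whitney extension follow:
\begin{equation}\label{whitney}
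\Lip f_k\lesssim\lambda,\qquad|\partial_tf_k|\lesssim\lambda/\rho\ \text{ on }O_k,\qquad|f-f_k|\lesssim\rho\,(\mathfrak g+\lambda)\ \text{ a.e.}
\end{equation}

We claim that $\|f_k\|_*\lesssim\lambda$. Fix a ball $\Delta$ of radius $r$ and a small constant $c$. If $s\le c\rho(z)$, then $\gamma_{f_k}(z,s)\lesssim\lambda s/\rho(z)$. These scales contribute $O(\lambda)$ to $S^rf_k(z)$. If there are other scales $s\le r$ for some $z\in\Delta$, then $C\Delta\not\subset O_k$, so $\fint_{C\Delta}\mathfrak g\lesssim\lambda$.

For those scales write $\gamma_{f_k}\le\gamma_f+\gamma_b$ with $b=f-f_k$. The first term contributes at most $Sf\le\mathfrak g$. When $s>c\rho(z)$, every point entering $\gamma_b(z,s)$ has $\rho\le Cs$. By Fubini's theorem and \eqref{whitney},
\[
\int_\Delta\ \sum_{c\rho(z)<s\le r}\gamma_b(z,s)\,d\sigma(z)\lesssim\sum_{s\in2^\Z}\frac1s\int_{C\Delta\cap\{\rho\le Cs\}}|b|\lesssim\int_{C\Delta\cap O_k}\frac{|b|}\rho\lesssim\lambda\sigma(\Delta).
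\]
This proves the claim.

The difference $f_{k+1}-f_k$ vanishes off $O_k$. By Lemma \ref{L:atoms}(i), the functions $a_{k,i}=(C2^k)^{-1}(f_{k+1}-f_k)\chi_{k,i}$ are atoms. Moreover $\sum_{k,i}2^k\one_{\Delta_{k,i}}\lesssim M\mathfrak g$.

Finally, $|f_k|\le\sup|f|$. As $k\to\infty$ the Whitney radii tend to zero uniformly, so $f_k\to f$. As $k\to-\infty$ they tend to infinity at each point, so $f_k\to0$.
\end{proof}

\section{Parabolic results}\label{S:par}

Most facts in this section are familiar; compare \cite{GH,HHK}. We give short proofs that apply to admissible domains. Each statement has a counterpart for $L^*$.

Extend $A$ by the identity. By Aronson's bounds \cite{Aro}, the fundamental solution satisfies $\mathcal K(Z,W)\lesssim d(Z,W)^{-n}$. The reverse bound holds when $Z$ is later than $W$ by a time $\approx d(Z,W)^2$. Also, $\mathcal K(Z,\cdot)$ has integral one on each earlier time slice.

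Nonnegative subsolutions $w$ in $B(Z,2r)$ satisfy the estimates of Moser and Caccioppoli:
\begin{equation}\label{moser}
\sup_{B(Z,r)}w+r\Big(\fint_{B(Z,r)}|\nabla w|^2\Big)^{1/2}\lesssim\fint_{B(Z,2r)}w .
\end{equation}
Suppose $u$ is a solution in $B\cap\Omega$, continuous up to $B\cap\Sigma$, with $|u|\le m$ on $B\cap\Sigma$. Then $(|u|-m)_+$, extended by zero, is a subsolution in $B$. So \eqref{moser} applies up to the boundary.

\begin{lemma}\label{L:decay}
There are $\alpha\in(0,1)$ and $c>0$ with the following property. If $u$ is a solution in $\Omega\cap B(z,R)$ that vanishes continuously on $\Delta(z,R)$, then
\[
\sup_{\Omega\cap B(z,r)}|u|\lesssim(r/R)^\alpha e^{-cR/R_0}\sup_{\Omega\cap B(z,R)}|u|,\qquad r\le R/2 .
\]
\end{lemma}

\begin{proof}
Let $s\le R_0$, and let $z'$ be the point on the fibre of $z$ that is earlier by $3s^2$. The function
\[
P=s^{-1}\int_{\Delta(z',s)}\mathcal K(\cdot,\xi)\,d\sigma(\xi)
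\]
is continuous and is a solution in $\Omega$. We have $P\le C_1$ everywhere, $P\ge c_1$ on $B(z,s)$, and $P\le c_1/2$ off $B(z,C_2s)$.

If $|u|\le1$ on $\Omega\cap B(z,C_2s)$ and $C_2s<R$, the maximum principle gives $|u|\le1-(P-c_1/2)/C_1$ there. So the supremum drops by a fixed factor from $B(z,C_2s)$ to $B(z,s)$. Iteration gives the power decay at scales below $R_0$.

If $R_0<\infty$, every point of $\Omega$ is within $R_0$ of $\Sigma$. Hence the supremum drops by the same factor from $B(z,s+2C_2R_0)$ to $B(z,s)$, for any $s$. This gives the exponential decay.
\end{proof}

The same barrier shows that Perron solutions attain continuous data; see \cite{HHK} for a more general existence theorem. By Lemma \ref{L:decay}, whose proof also applies to nonnegative subsolutions, the maximum principle holds in $\Omega$ for bounded functions. Thus each bounded continuous $f$ has a unique bounded solution $u_f\in C(\overline\Omega)$. We have $u_f(Z)=\int f\,d\omega^Z$ with probability measures $\omega^Z$. We write $\omega_*^Z$ for the measures of $L^*$. If $f$ vanishes at infinity, so does $u_f$; for $f\in C_c$ compare with a multiple of $P$.

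For $h$ bounded on $\Omega$ with bounded support, let $Gh=\mathcal Kh-u_{\mathcal Kh}$. It solves $LGh=-h$. It belongs to $C_0(\Omega)$, the space of continuous functions that vanish on $\Sigma$ and at infinity. If $h$ is supported in a ball of radius $r$, then $|Gh|\le2r^2\sup|h|$. The operator $G^*$ is defined in the same way for $L^*$.

By Lemma \ref{L:decay} we can fix $K\ge10$ such that
\begin{equation}\label{bourgain}
\omega^Z(\Delta(z,Kr/2))\ge3/4\quad\text{for }Z\in\Omega\cap B(z,3r).
\end{equation}
The maximum principle then gives
\begin{equation}\label{greenmeas}
|Gh|\lesssim\omega(\Delta(z,Kr))\ \text{ in }\Omega,\qquad\text{if }|h|\le r^{-2}\one_{B(z,r)} .
\end{equation}

As in \cite{BHL}, Hardy's inequality justifies integration by parts up to a moving boundary.

\begin{lemma}\label{L:dual}
Let $w,v\in C_0(\Omega)$ be weak solutions of $Lw=\Div\Xi-g$ and $L^*v=-h$, with $\Xi\in L^2(\Omega)$ and $g,h\in L^1(\Omega)$. Then $\nabla w$, $\nabla v$, $w/\delta$ and $v/\delta$ are in $L^2(\Omega)$, and
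\[
\int_\Omega wh=\int_\Omega(gv+\Xi\cdot\nabla v).
\]
\end{lemma}

\begin{proof}
The function $(|w|-\eps)_+\sgn w$ has compact support in $\Omega$. Testing with it and letting $\eps\to0$ gives $\nabla w\in L^2$.

The time slices $\Sigma_t$ are uniformly Ahlfors regular, and $\delta(X,t)\approx\dist(X,\Sigma_t)$. So the complements of the slices $\Omega_t$ are uniformly $2$-fat, and Hardy's inequality $\|\psi/\delta\|_2\lesssim\|\nabla\psi\|_2$ holds for $\psi\in C_c^\infty(\Omega_t)$ by \cite{Lew}. Applying it to the truncations gives $w/\delta\in L^2$. The same holds for $v$.

Let $\eta_m\in C_c^\infty(\Omega)$ be the partial sums of a Whitney partition of unity, so that $\delta|\nabla\eta_m|+\delta^2|\partial_t\eta_m|\lesssim1$. Test the two equations with $\eta_mv$ and $\eta_mw$. The terms containing derivatives of $\eta_m$ are dominated by the integrable function
\[
\frac{|wv|}{\delta^2}+\frac{|v|(|\nabla w|+|\Xi|)+|w||\nabla v|}\delta ,
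\]
so they tend to zero.
\end{proof}

Taking $w=u_\phi-\phi$ with $\phi\in C_c^\infty(\R^{n+1})$, and $v=G^*h$, we get the Riesz formula
\begin{equation}\label{riesz}
\int_\Omega(u_\phi-\phi)h=-\int_\Omega(A\nabla\phi\cdot\nabla v+v\,\partial_t\phi).
\end{equation}
Suppose $h\ge0$ vanishes on $B(z,4s)$. With $\phi$ a cutoff for $B(z,s)$, \eqref{riesz} and \eqref{moser} give
\begin{equation}\label{measgreen}
\int_\Omega h(Z)\,\omega^Z(\Delta(z,s))\,dZ\lesssim s^{-2}\int_{\Omega\cap B(z,4s)}G^*h .
\end{equation}
As a consequence,
\begin{equation}\label{far}
\omega^Z(\Delta(z,r))\lesssim(r/R)^{n+\alpha}e^{-cR/R_0}\qquad\text{if }R=d(Z,z)\ge20r .
\end{equation}
To see this, take $h=R^{-n-2}\one_{B(Z,R/4)}$. By \eqref{moser} and \eqref{measgreen}, the left side is at most $Cr^n\sup_{B(z,4r)}G^*h$. Now use $G^*h\lesssim R^{-n}$ and Lemma \ref{L:decay} in $B(z,R/2)$.

We shall work with the sharp maximal functions
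\[
u^\sharp_r(z)=\sup_{0<s\le r}s^{-n-3}\int_{\Omega\cap B(z,s)}|u-u(z)|,\qquad u^\sharp=u^\sharp_{R_0},\qquad z\in\Sigma .
\]
They are lower semicontinuous if $u\in C(\overline\Omega)$.

\begin{lemma}\label{L:sharp}
Let $u=u_f$. Then $N[\nabla u]\lesssim u^\sharp$. If $f$ is Lipschitz, then
\begin{align}
u^\sharp&\lesssim\Lip f+M(N[\nabla u]),\label{sharp1}\\
\sup_{\Omega\cap B(z,s)}|u-u(z)|&\lesssim s\big(\Lip f+u^\sharp(z)\big),\qquad s>0.\label{sharp2}
\end{align}
If $s\ge R_0/4$, the term $u^\sharp(z)$ in \eqref{sharp2} can be omitted.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{moser}, because $B(Z,\delta(Z)/2)\subset B(z,3\delta(Z))$ for $Z\in\Gamma(z)$.

Let $s\le R_0$ and $w=(|u-u(z)|-2Cs\Lip f)_+$, extended by zero. It vanishes near $\Sigma\cap B(z,Cs)$. If $C$ is large, then on each time slice meeting $B(z,s)$ this part of $\Sigma$ has $(n-1)$-dimensional Hausdorff content $\gtrsim s^{n-1}$. The $L^1$ Poincar\'e inequality for functions vanishing on such a set \cite{MZ} gives
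\[
\int_{B(z,s)}w\lesssim s\int_{\Omega\cap B(z,Cs)}|\nabla u| .
\]
Together with \eqref{fubini}, this proves \eqref{sharp1}.

For $s\le R_0/4$, \eqref{sharp2} is \eqref{moser} applied to $w$. For $s\ge R_0/4$ and $Z\in\Omega\cap B(z,s)$, use
\[
|u(Z)-u(z)|\le\Lip f\int d(\xi,z)\,d\omega^Z(\xi).
\]
By Lemma \ref{L:decay}, $\omega^Z(\Sigma\setminus\Delta(z,2^js))\lesssim e^{-c2^j/4}$, so the integral is $O(s)$.
\end{proof}

\section{Reverse H\"older inequality}\label{S:RH}

Let $1<p\le\infty$. We say that $(B)_p$ holds if, whenever $r\le R_0$ and $W\in\Omega\setminus B(z,2r)$, the measure $\omega_*^W$ has a density $k^W$ on $\Delta=\Delta(z,r)$ and
\[
\|k^W\|_{L^p(\Delta)}\lesssim\sigma(\Delta)^{-1/p'} .
\]
By a covering argument, it is enough to check this for $r\le R_0/C$ and $W\notin B(z,Cr)$, with any fixed $C$. Note that $(B)_p$ implies $(B)_q$ for $q<p$.

Put $\mathcal A(z,r)=\Omega\cap B(z,3r)\setminus B(z,r)$. By \eqref{moser} and the maximum principle,
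\begin{equation}\label{annulus}
\sup_{\Omega\setminus B(z,2r)}u_f^*\lesssim r^{-n-2}\int_{\mathcal A(z,r)}u_f^*,\qquad0\le f\in C_c(\Delta(z,r)).
\end{equation}

The next proposition is a version of a result in \cite{GH}.

\begin{proposition}\label{P:RH}
Let $1<p<\infty$. Then $(D_{L^*})_{p'}$ is solvable if and only if $(B)_p$ holds. In this case $(B)_{\bar p}$ holds for some $\bar p>p$. Moreover, for bounded Borel $f$ and cones of any fixed aperture,
\begin{equation}\label{pointwise}
N_{\sup}\Big[\int f\,d\omega_*\Big]\lesssim M_{\bar p'}f .
\end{equation}
\end{proposition}

\begin{proof}
Assume $(D_{L^*})_{p'}$. By \eqref{fubini}, the right side of \eqref{annulus} is at most $C\sigma(\Delta)^{-1/p'}\|f\|_{p'}$. Duality gives $(B)_p$.

Now assume $(B)_p$. Then $\omega_*^W\ll\sigma$ for all $W$. By \eqref{bourgain} and the maximum principle, the bound for $u_f^*$ off $B(z,2r)$ improves by the factor $2\omega_*(K\Delta)$. By duality,
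\begin{equation}\label{RH}
\Big(\fint_\Delta(k^W)^p\Big)^{1/p}\lesssim\fint_{K\Delta}k^W,\qquad W\notin B(z,2r).
\end{equation}
The local Gehring lemma on doubling spaces (see \cite{ZG}) gives $(B)_{\bar p}$ for some $\bar p>p$. Hence \eqref{RH} also holds with $\bar p$.

Let $W$ be in the cone at $z$ and let $r=\delta(W)$. Split $\Sigma$ into $\Delta(z,2r)$ and the annuli $\Delta(z,2^{j+1}r)\setminus\Delta(z,2^jr)$, $j\ge1$. Cover the $j$-th piece by balls $\Delta'$ of radius $c\min(2^jr,R_0)$. By \eqref{RH} and Lemma \ref{L:decay},
\[
\int_{\Delta'}|f|\,d\omega_*^W\lesssim2^{-j\alpha}e^{-c2^jr/R_0}\Big(\fint_{\Delta'}|f|^{\bar p'}\Big)^{1/\bar p'} .
\]
The number of balls and the ratio $\sigma(\Delta(z,2^jr))/\sigma(\Delta')$ are $O((1+2^jr/R_0)^2)$. Summing gives \eqref{pointwise}. Since $\bar p'<p'$, this implies $(D_{L^*})_{p'}$.
\end{proof}

The following lemma plays the role of the localization theorems in \cite{She,DN,D}. Its proof uses no comparison principle at the boundary.

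\begin{lemma}\label{L:loc}
Assume $(B)_p$ for some $1<p\le\infty$, and let $r\le R_0$. If $u$ is a solution in $\Omega\cap B(z,2r)$ that vanishes continuously on $\Delta(z,2r)$, then
\[
\Big(\fint_{\Delta(z,r)}(u_r^\sharp)^p\Big)^{1/p}\lesssim r^{-1}\sup_{\Omega\cap B(z,2r)}|u| .
\]
If $p=\infty$, the bound holds at every point of $\Delta(z,r)$.
\end{lemma}

\begin{proof}
Let $|u|\le1$ and $\eps=1/(16K)$. The scales $s\ge\eps r$ are trivial. So it is enough to estimate $u^\sharp_{\eps r}$ on $\Delta(z',\eps r)$ for each $z'\in\Delta(z,r)$.

Take $\xi$ in this ball and $s\le\eps r$. Put $h=s^{-n-3}\one_{B(\xi,s)}\sgn u$ and $v=G^*h$. Let $\phi$ be a smooth cutoff, equal to $1$ on $B(z',r/2)$ and supported in $B(z',3r/4)$. Then
\[
L(u\phi)=\Div(uA\nabla\phi)+A\nabla u\cdot\nabla\phi-u\,\partial_t\phi .
\]
Let $\mathcal A'=\Omega\cap B(z',r)\setminus B(z',r/4)$. We apply Lemma \ref{L:dual}, then \eqref{moser} to $|u|$ and $|v|$, and then \eqref{greenmeas}:
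\[
\int uh\lesssim r^{-2}\int_{\mathcal A'}|v|\lesssim r^{-2}\int_{\mathcal A'}\frac{\omega_*^W(\Delta(\xi,Ks))}{s^{n+1}}\,dW\lesssim r^{-2}\int_{\mathcal A'}M\big(k^W\one_{\Delta(z',r/8)}\big)(\xi)\,dW .
\]
Take the supremum in $s$, and use Minkowski's inequality and $(B)_p$.
\end{proof}

There is a converse.

\begin{lemma}\label{L:crit}
Let $1<p\le\infty$ and $0<\eps<1/5$. Suppose that, for all $z\in\Sigma$ and $r\le R_0$, the function $w=G(r^{-2}\one_{\mathcal A(z,r)})$ satisfies
\[
\Big(\fint_{\Delta(z,\eps r)}(w^\sharp)^p\Big)^{1/p}\lesssim r^{-1}.
\]
Then $(B)_p$ holds.
\end{lemma}

\begin{proof}
Let $\nu=r^{-2}\int_{\mathcal A(z,r)}\omega_*^W\,dW$. By \eqref{measgreen}, $\nu(\Delta(\xi,s))\lesssim s^{n+1}w^\sharp(\xi)$ for $\xi\in\Delta(z,\eps r)$ and $s<\eps r$. Hence, for $0\le f\in C_c(\Delta(z,\eps r))$,
\[
\int f\,d\nu\lesssim\liminf_{s\to0}\int f(\xi)\frac{\nu(\Delta(\xi,s))}{s^{n+1}}\,d\sigma(\xi)\lesssim r^{-1+(n+1)/p}\|f\|_{p'} .
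\]
The right side of \eqref{annulus} equals $r^{-n}\int f\,d\nu$. Duality finishes the proof.
\end{proof}

We now adapt the elliptic argument of \cite{KP,MT}.

\begin{proposition}\label{P:RtoD}
If $(R_L)_p$ is solvable, then so is $(D_{L^*})_{p'}$.
\end{proposition}

\begin{proof}
By \eqref{far} we can fix $\eps$ so that $\omega(\Delta(z,2\eps r))\le1/4$ off $B(z,r)$. Let $f$ be an $r$-cutoff that vanishes on $\Delta(z,\eps r)$ and equals $1$ on $\Delta(z,Kr)\setminus\Delta(z,2\eps r)$. By \eqref{bourgain}, $u_f\ge1/2$ on $\mathcal A(z,r)$.

So the function $w$ of Lemma \ref{L:crit} satisfies $0\le w\lesssim u_f$ in $\Omega$. Both functions vanish on $\Delta(z,\eps r)$. There, by \eqref{sharp1},
\[
w^\sharp\lesssim(u_f)^\sharp\lesssim r^{-1}+M(N[\nabla u_f]).
\]
Since $rf$ is a bounded multiple of an atom, $\|N[\nabla u_f]\|_p\lesssim r^{-1+(n+1)/p}$. Apply Lemma \ref{L:crit} and Proposition \ref{P:RH}.
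\end{proof}

\section{Proof of Theorem \ref{T:dich}}\label{S:dich}

Proposition \ref{P:RtoD} shows that (i) implies (ii). H\"older's inequality and Lemma \ref{L:atoms}(ii) show that (ii) implies (iii).

Assume (iii). By Proposition \ref{P:RH} we can fix $p<p_1<p_2$ such that $(B)_{p_2}$ holds. We prove $(R_L)_q$ for all $1<q<p_1$. Let $a$ be an atom on $\Delta=\Delta(z_0,r)$, with $r>0$ arbitrary, and let $u=u_a$.

\subsection{The estimate away from the atom}
We claim that
\begin{equation}\label{tail}
\|u^\sharp\|_{L^{p_2}(2^{j+1}\Delta\setminus2^j\Delta)}\lesssim2^{-j(n+1+\alpha)}\sigma(2^j\Delta)^{1/p_2},\qquad j\ge6 .
\end{equation}
We have $|u|\lesssim r\,\omega(\Delta)$. Put $R=2^jr$ and $r'=\min(R/4,R_0)$, and cover the annulus by balls of radius $r'$ with bounded overlap. On each of them, Lemma \ref{L:loc} and \eqref{far} bound the $L^{p_2}$ average of $u^\sharp_{r'}$ by
\[
C\frac r{r'}\Big(\frac rR\Big)^{n+\alpha}e^{-cR/R_0}\lesssim2^{-j(n+1+\alpha)} .
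\]
Larger scales $s$ occur only if $r'=R/4$. For these, \eqref{far} gives
\[
s^{-n-3}\int_{\Omega\cap B(z_0,Cs)}|u|\lesssim(r/s)^{n+1+\alpha}\lesssim2^{-j(n+1+\alpha)} .
\]
This proves \eqref{tail}. Since $\sigma(2^j\Delta)\lesssim2^{j(n+1)}\sigma(\Delta)$, it follows that
\begin{equation}\label{tail1}
\int_{\Sigma\setminus64\Delta}u^\sharp\lesssim\sigma(\Delta).
\end{equation}
If $r\le R_0$, then \eqref{A} and \eqref{tail1} give $\|N[\nabla u]\|_1\lesssim\sigma(\Delta)$. By \eqref{sharp1} we then have
\begin{equation}\label{weak}
\sigma(\{u^\sharp>\lambda\})\lesssim\sigma(\Delta)/\lambda\qquad\text{for }\lambda\ge C,\quad r\le R_0 .
\end{equation}

\subsection{The good-$\lambda$ argument}
We follow the scheme of \cite{She}. For $\lambda\ge1$ the set $O_\lambda=\{u^\sharp>\lambda\}$ is open, and $\sigma(O_\lambda)\lesssim\sigma(\Delta)$ by \eqref{tail1}. Cover it with bounded overlap by balls $\Delta_i=\Delta(z_i,r_i)$, where
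\[
r_i=\tfrac14\min\big(\dist(z_i,\Sigma\setminus O_\lambda),R_0\big).
\]
If $r_i<R_0/4$, apply \eqref{sharp2} at a nearest point of $\Sigma\setminus O_\lambda$. Otherwise use the last sentence of Lemma \ref{L:sharp}. In both cases $u$ oscillates by $O(\lambda s)$ on $\Omega\cap B(z_i,s)$, for every $s\ge r_i$.

Let $\zeta_i$ be an $r_i$-cutoff, equal to $1$ on $2\Delta_i$ and supported in $3\Delta_i$. By Lemma \ref{L:atoms}, $a_i=(a-a(z_i))\zeta_i$ is a bounded multiple of an atom on $3\Delta_i$. The solution $w=u-u(z_i)-u_{a_i}$ vanishes on $2\Delta_i$ and is $O(\lambda r_i)$ on $\Omega\cap B(z_i,2r_i)$. On $\Delta_i$ we have
\[
u^\sharp\le C\lambda+(u_{a_i})^\sharp+w^\sharp_{r_i}.
\]
Use \eqref{weak} for the second term and Lemma \ref{L:loc} for the third, and sum over $i$. For large $J$ we get
\[
\sigma(O_{J\lambda})\le C\big((J\lambda)^{-1}+J^{-p_2}\big)\sigma(O_\lambda).
\]
Fix $J$ with $4CJ^{-p_2}\le J^{-p_1}$. Then $\sigma(O_{J\lambda})\le\frac12J^{-p_1}\sigma(O_\lambda)$ for $\lambda\ge J^{p_2}$. Iteration gives
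\begin{equation}\label{near}
\int_{64\Delta}(u^\sharp)^{p_1}\lesssim\sigma(\Delta).
\end{equation}

\subsection{Summing the atoms}
By \eqref{tail}, \eqref{near} and H\"older's inequality, for every $\psi\ge0$,
\[
\int_\Sigma(u_a)^\sharp\psi\lesssim\int_\Delta M_{p_1'}\psi .
\]
Let $1<q<p_1$, and decompose $f\in C_c(\Sigma)\cap\Sob q$ by Proposition \ref{P:decomp}. The series converge boundedly everywhere, so they can be integrated against $\omega^Z$. Hence $(u_f)^\sharp\lesssim\sum2^k(u_{a_{k,i}})^\sharp$. Since $p_1'<q'$,
\[
\int N[\nabla u_f]\,\psi\lesssim\int\sum_{k,i}2^k\one_{\Delta_{k,i}}\,M_{p_1'}\psi\lesssim\|f\|_{\Sob q}\|\psi\|_{q'} .
\]
This is $(R_L)_q$.\qed

\section{Proof of Theorem \ref{T:counter}}\label{S:counter}

\subsection{The construction}
Fix $\psi\in C^\infty([0,\infty))$ with $\psi=\sinh$ on $[0,1/2]$ and $\psi=0$ on $[1,\infty)$. For a small $\eps>0$ let $c_k=\eps\vartheta(2^{-k-1})$, so that $\sum c_k^2=\infty$. Define
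\[
\Phi=\sum_{k\ge0}c_k4^{-k}\psi(2^kx_n)\sin(2^kx_1),\qquad
\mu=\frac{1-\partial_n^2\Phi}{1+\partial_1^2\Phi},\qquad U=x_1+\partial_1\Phi .
\]
The sum is locally finite in $\R^n_+$. Since $|\psi(s)|\lesssim s$, we have $|\partial_1^2\Phi|\lesssim\eps$. Next,
\[
(1+\partial_1^2\Phi)(1-\mu)=\sum_kc_k(\psi''-\psi)(2^kx_n)\sin(2^kx_1).
\]
Only a term with $2^{-k-1}<x_n<2^{-k}$ can be nonzero. So $\mu$ has the stated properties if $\eps$ is small.

The function $U$ is a solution, because
\[
\partial_1(\mu\,\partial_1U)+\partial_n^2U=\partial_1(1-\partial_n^2\Phi)+\partial_n^2\partial_1\Phi=0 .
\]
It has the continuous boundary values $x_1$, since $|\partial_1\Phi|\lesssim x_n\log(2/x_n)$ for $x_n\le1$.

Let $z\in\Sigma$ have first coordinate $z_1$. At points with $x_n\approx2^{-m}$ and $|x_1-z_1|\lesssim2^{-m}$, the bound $\psi'(s)=1+O(s)$ gives
\[
\partial_nU=\sum_kc_k\psi'(2^kx_n)\cos(2^kx_1)=\sum_{k\le m}c_k\cos(2^kz_1)+O(1).
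\]
A lacunary series whose coefficients are not square summable has unbounded partial sums almost everywhere \cite[Chapter V, \S6]{Zyg}. Therefore
\begin{equation}\label{blowup}
\limsup_{\Gamma(z)\ni Z\to z}\ \fint_{B(Z,\delta(Z)/4)}|\nabla U|^2=\infty\quad\text{for a.e.\ }z .
\end{equation}

\subsection{The Dirichlet problem}
On functions of $x_n$ alone, $L$ acts as $\partial_n^2$. By the maximum principle, the function $w$ of Lemma \ref{L:crit} satisfies
\[
0\le w\le r^{-2}\int_0^{x_n}(3r-s)_+\,ds\le3x_n/r .
\]
So $w^\sharp\lesssim1/r$, and $(B)_\infty$ holds. By Proposition \ref{P:RH}, $(D_{L^*})_p$ is solvable for all $p$. So is $(D_L)_p$, because $L$ is the time reversal of $L^*$.

\subsection{The Regularity problem}
Let $f$ be smooth and bounded, and fix $z\in\Sigma$. The functions $x_2,\dots,x_{n-1}$ are solutions. Hence so is
\[
w=u_f-f(z)-\partial_1f(z)(U-z_1)-\sum_{1<j<n}\partial_jf(z)(x_j-z_j).
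\]
Its boundary values are $O(d(\cdot,z)^2)$ near $z$. On $\Delta(z,1)$ write them as $\sum_{k\ge0}g_k$, where $g_k$ is continuous, $|g_k|\lesssim4^{-k}$, and $g_k$ is supported where $d(\cdot,z)\approx2^{-k}$.

Lemma \ref{L:loc} with $p=\infty$ gives $(u_{g_k})^\sharp(z)\lesssim2^{-k}$. The same lemma applies to $w-\sum u_{g_k}$, which vanishes on $\Delta(z,1)$. Hence $w^\sharp_{1/2}(z)<\infty$, and by \eqref{moser} the averages of $|\nabla w|^2$ stay bounded in $\Gamma(z)$ near $z$. Together with \eqref{blowup}, this proves (ii).

If $f$ does not depend on $t$, then by uniqueness $u_f$ is the elliptic solution. The preceding argument and \eqref{pointwise} both apply to such $f$. This proves the elliptic statements.\qed

\section{Proof of Theorems \ref{T:T1} and \ref{T:DKP}}\label{S:T1}

In this section $\Omega$ is given by \eqref{graph}, and $y=x_n-\varphi(x,t)\approx\delta$. We identify $\Sigma$ with $\R^{n-1}\times\R$ and write $|\cdot|$ for $\sigma$. A parabolic cube $Q=Q'\times I$ has side $\ell(Q)$, with $|I|=\ell(Q)^2$, and $\kappa Q$ is its parabolic dilate. Let $\mathcal P_k$ be convolution on $\R^{n-1}\times\R$, at parabolic scale $2^{-k}$, with a fixed even mollifier in $C_c^\infty$.

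\subsection{Necessity}
Assume $(R_L)_p$. By Theorem \ref{T:dich}, $(D_{L^*})_{p'}$ is solvable. To get \eqref{T} for $B=B(z,r)$, take $U=z_j+u_a$ with $a=(x_j-z_j)\zeta$, where $\zeta$ is an $r$-cutoff equal to $1$ on $\Delta(z,r)$. The function $N[\one_B\nabla U]$ is supported in $\Delta(z,Cr)$, so H\"older's inequality and Lemma \ref{L:atoms} apply.

We turn to \eqref{LM}. By Theorem \ref{T:dich} we may assume $p\le2$. By scaling it is enough to consider a unit cube $Q$. For $0<\eps\le1$ choose smooth $\varphi_\eps$ with
\[
|\varphi_\eps-\varphi|\le\eps,\qquad|\nabla\varphi_\eps|+\eps|\partial_t\varphi_\eps|\lesssim1 .
\]
Let $\eta_\eps=\eta((x_n-\varphi_\eps)/\eps)$, where $\eta$ is smooth, $\eta=0$ on $(-\infty,2]$, and $\eta=1$ on $[3,\infty)$. Let $\zeta_0\in C_c^\infty(3Q)$ equal $1$ on $2Q$. Then $\Theta=\zeta_0(\eta_\eps-\eta_1)$ belongs to $C_c^\infty(\Omega)$.

Take $f\in C_c^\infty(2Q)$. Put $u=u_f$ and $\mathcal I=\int_{CQ}N[\nabla u]$. For $s\le4$ consider the layer $\{(x,t)\in3Q,\ 0<y<s\}$. By \eqref{fubini}, the integral of $|\nabla u|$ over it is $O(s\mathcal I)$. By integration in $x_n$, that of $|u-f|$ is $O(s^2\mathcal I)$. Hence
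\[
\int_\Sigma f\,\partial_t(\varphi_1-\varphi_\eps)=\int_\Omega f\,\partial_t\Theta=\int_\Omega A\nabla u\cdot\nabla\Theta-\int_\Omega(u-f)\partial_t\Theta=O(\mathcal I).
\]
Write $\|f\|=\|f\|_2+\|\nabla f\|_2+\|D_t^{1/2}f\|_2$. Then $\mathcal I\lesssim\|f\|_{\Sob p}\lesssim\|f\|$. Here we use H\"older's inequality near $Q$, and the decay $|t|^{-3/2}$ of the kernel of $D_t^{1/2}$ away from $Q$.

Let $\eps\to0$. Put $\psi=\zeta(\varphi-\varphi_1)$, where $\zeta\in C_c^\infty(2Q)$ equals $1$ on $Q$. Since $\|\zeta f\|\lesssim\|f\|$, we obtain $|\int\psi\,\partial_tf|\lesssim\|f\|$ for all smooth $f$. Choose $f=H_t\mathcal P_k^2\psi$, where $H_t$ is the Hilbert transform in $t$. This gives
\[
\|D_t^{1/2}\mathcal P_k\psi\|_2^2\lesssim1+\|D_t^{1/2}\mathcal P_k\psi\|_2 ,
\]
so $\|D_t^{1/2}\psi\|_2\lesssim1$. The square of this norm is a multiple of the integral in \eqref{LM} for $\psi$, taken over all $x,t,s$. As $\partial_t\varphi_1$ is bounded, \eqref{LM} follows.

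\subsection{Sufficiency: reduction to a bilinear estimate}
From now on we assume $(D_{L^*})_{p'}$ and \eqref{LM}. By Theorem \ref{T:dich} it is enough to prove \eqref{A}. After scaling and translation, $a$ is an atom on a ball $\Delta$ of radius $1$, centred at the centre of a dyadic parabolic cube $Q_0$ of large fixed side. Put $u=u_a$.

Let $\cD$ be the family of dyadic subcubes of $Q_0$, and let $\hat Q$ be the parent of $Q$. With $\ell=\ell(Q)$, set
\[
W_Q=\{(x,t)\in Q,\ \ell/2<y\le\ell\},\qquad W_Q^\kappa=\{(x,t)\in\kappa Q,\ \ell/\kappa<y<\kappa\ell\}.
\]
Below, $\kappa$ is a large fixed constant. Let $\{\phi_Q\}$ be a smooth partition of unity in $\Omega$, indexed by all dyadic cubes, with $\phi_Q$ supported in $W_Q^3$ and $|\partial^\beta\phi_Q|\lesssim\ell^{-|\beta|}$. Time derivatives count twice in $|\beta|$.

A sequence $\mu_Q\ge0$ is \emph{Carleson} if $\sum_{Q\subset P}\mu_Q\lesssim|P|$ for all dyadic $P$. In this case Carleson's embedding gives $\sum_{Q\subset P}\mu_Q\inf_QV\lesssim\int_PV$ for $V\ge0$. A family of cubes is Carleson if the sequence of their measures is. We use the following construction twice.

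\smallskip\noindent\emph{Stopping time.} Suppose each dyadic $T\subset Q_1$ contains a set $\mathcal F_T$ with $|\mathcal F_T|\gtrsim|T|$. Start from $Q_1$, and pass repeatedly from $T$ to its maximal dyadic subcubes that miss $\mathcal F_T$. This produces a Carleson family $\mathcal S$. Each dyadic $Q\subset Q_1$ meets $\mathcal F_{T(Q)}$, where $T(Q)$ is the smallest cube of $\mathcal S$ containing $Q$.\smallskip

We extend $a$ to $\Omega$ as follows. Let $a_0=\mathcal P_0a$, let $a_k=(\mathcal P_k-\mathcal P_{k-1})a$ for $k\ge1$, and let $a_k=0$ for $k<0$. Choose $\theta_k\in C^\infty(\R^{n+1})$ with $\theta_k=1$ for $y\le2^{-k-1}$, $\theta_k=0$ for $y\ge2^{-k}$, and $|\partial^\beta\theta_k|\lesssim2^{k|\beta|}$. Put
\[
F=\sum_{k\ge0}\theta_ka_k .
\]
The series converges uniformly and $F=a$ on $\Sigma$. For $k\ge1$ we have $F=\mathcal P_{k-1}a+\theta_ka_k$ where $2^{-k-1}<y\le2^{-k}$. So $|\nabla F|+\delta|\partial_tF|\lesssim1$, and the same holds for the partial sums.

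Let $g_Q=\fint_Q\nabla a$, viewed as a vector in $\R^n$ with last component zero. For $\ell(Q)=2^{-k}$ define
\[
\alpha_Q=\max_{W_R\subset W_Q^\kappa}|g_R-g_Q|+\sup_{W_Q^3}|\nabla F-g_Q|+\sup_{3Q}\big(2^k|a_k|+2^{-k}|\partial_ta_k|\big).
\]
We claim that
\begin{equation}\label{alpha}
\sum_{Q\in\cD}\alpha_Q^2|Q|\lesssim1 .
\end{equation}
By Lemma \ref{L:atoms}, $\|a\|_{\Sob2}\lesssim1$. Plancherel's theorem gives, for all $\beta$ and all $\beta'\ne0$,
\[
\sum_{k\ge0}\|2^{k(1-|\beta|)}\partial^\beta a_k\|_2^2+\sum_{k\ge0}\|2^{-k|\beta'|}\partial^{\beta'}\mathcal P_k\nabla a\|_2^2\lesssim1 .
\]
Sobolev's inequality turns these bounds into square summable bounds for suprema over cubes. In addition $\sum_k\|(\mathcal P_k-\mathbb E_k)\nabla a\|_2^2\lesssim\|\nabla a\|_2^2$, where $\mathbb E_k$ is the dyadic conditional expectation; see \cite{JSW}. These estimates control all three terms of $\alpha_Q$, apart from boundedly many large cubes, for which $\alpha_Q\lesssim1$. This proves \eqref{alpha}.

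Define, for $z\in Q_0$,
\[
\mathcal M(z)=\sup_{z\in Q\in\cD}\frac1{\ell(Q)}\fint_{W_Q}|u-F| ,
\]
and let $\mathcal M=0$ off $Q_0$. By \eqref{moser}, the bounds for $F$, and $|u|\lesssim1$, we have $N[\nabla u]\lesssim1+M(\mathcal M^{1/2})^2$ on $64\Delta$. So it suffices to prove $\int\mathcal M\lesssim1$.

Restrict the supremum to finitely many cubes. Then there are disjoint sets $Y_Q\subset Q$ such that
\[
\int\mathcal M=\int_\Omega(u-F)h,\qquad h=\sum_Q\frac{2|Y_Q|}{\ell(Q)^2|Q|}\,\one_{W_Q}\sgn(u-F).
\]
Note that $\delta^2|h|\lesssim1$ and $\int\delta|h|\lesssim1$. Let $v=G^*h$. Applying \eqref{riesz} to the partial sums of $F$ gives
\begin{equation}\label{bilinear}
\int_\Omega(u-F)h=-\int_\Omega A\nabla F\cdot\nabla v-\sum_{k\ge0}\int_\Omega v\,\partial_t(\theta_ka_k).
\end{equation}
We must show that both terms are $O(1)$.

\subsection{Estimates for the adjoint solution}
Let $V=1+N_{\sup}[v]$. We take the aperture so large that all Whitney regions attached below to a cube $Q$ lie in the cone at each point of $Q$. Put
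\[
v_Q=\fint_{W_Q}v,\qquad s_Q^2=\fint_{W_Q^\kappa}\big(|v-v_Q|^2+\ell(Q)^2|\nabla v|^2\big),
\]
and $\Omega_0=\{(x,t)\in2\kappa Q_0,\ 0<y<2\kappa\ell(Q_0)\}$. By Caccioppoli's inequality, $|v_Q|+s_Q\lesssim\inf_QV$.

\begin{lemma}\label{L:v}
For any fixed $C$,
\[
\int_{CQ_0}V^2+\int_{\Omega_0}|\nabla v|^2\delta+\sum_{Q\in\cD}s_Q^2|Q|\lesssim1 .
\]
\end{lemma}

\begin{proof}
Let $q=\max(2,p')$. By \eqref{greenmeas}, $|v|\lesssim\int b\,d\omega_*$ with $b=\sum_Q|Y_Q||Q|^{-1}\one_{CQ}$. For $\psi\ge0$ we have $\int b\psi\lesssim\sum_Q\int_{Y_Q}M\psi$, so $\|b\|_q\lesssim1$. By \eqref{pointwise}, $\|N_{\sup}[v]\|_q\lesssim1$. This gives the first estimate. Repeating the argument with the extra factor $\sup_{W_Q}|v|\le\inf_QV$ gives
\begin{equation}\label{vh}
\|N_{\sup}[G^*|vh|]\|_q\lesssim1 .
\end{equation}

For the second estimate we build a supersolution that dominates $\delta$. Fix a dyadic cube $Q_1\subset CQ_0$ of side $\approx1$. For dyadic $T\subset Q_1$, use \eqref{bourgain} to choose a dyadic cube $T'$ at the centre of $T$, with $\ell(T')\approx\ell(T)$, such that $\omega_*(T)\ge1/2$ on $W_{T'}$. Let
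\[
h_T=\ell(T)^{-1}\one_{W_{T'}},\qquad\nu_T=\int h_T(W)\,\omega_*^W\,dW .
\]
Then $\nu_T(T)\ge2c|T|$ for some $c>0$. By $(B)_p$ and a covering argument, the density of $\nu_T$ has $L^p(T)$ norm $O(|T|^{1/p})$.

Let $\mathcal F_T$ be what remains of $T$ after removing all dyadic $R$ with $\nu_T(R)<c|R|$. Then $\nu_T(\mathcal F_T)\ge c|T|$, so $|\mathcal F_T|\gtrsim|T|$ by H\"older's inequality. Let $\mathcal S$ be the resulting stopping family.

Suppose $\ell(R)\le\eps\ell(T(R))$, with $\eps$ small. Since $\nu_{T(R)}(R)\ge c|R|$, \eqref{measgreen} shows that $Gh_{T(R)}\gtrsim\ell(R)$ at some point within distance $C\ell(R)$ of $R$.

We now use the Carleson estimate. It says that a nonnegative solution vanishing on the boundary in a large multiple of a ball is bounded on that ball by a constant times its value at a forward corkscrew point. See \cite{Sal,Nys}; the proof uses only Harnack's inequality and Lemma \ref{L:decay}. Together with Harnack's inequality it gives
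\begin{equation}\label{lower}
Gh_{T(R)}\gtrsim\delta\quad\text{on }W_{R^+}.
\end{equation}
Here $R^+$ is the translate of $R$ forward in time by $m\ell(R)^2$, for a fixed large integer $m$.

Let $h_0$ be any finite partial sum of $\sum_{T\in\mathcal S}h_T$, and let $w=Gh_0$. We have $L^*(v^2)=2A\nabla v\cdot\nabla v-2vh$. Applying Lemma \ref{L:dual} twice, and then \eqref{vh}, we get
\[
\int w\,A\nabla v\cdot\nabla v\le\int w|vh|=\int h_0\,G^*|vh|\lesssim\sum_{T\in\mathcal S}|T|\inf_TN_{\sup}[G^*|vh|]\lesssim1 .
\]
By \eqref{lower}, this bounds the sum of $\int_{W_{R^+}}|\nabla v|^2\delta$ over the cubes $R$ considered so far. The other cubes $R\subset Q_1$ form a Carleson family. Each contributes $O(|R|\inf_RV^2)$ by Caccioppoli's inequality, so their total is also $O(1)$. The regions $W_{R^+}$ arising from boundedly many $Q_1$ cover $\Omega_0$. This proves the second estimate.

Finally, the Poincar\'e inequality for solutions of $L^*v=-h$ gives
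\[
s_Q^2\lesssim\ell(Q)^2\fint_{W_Q^{2\kappa}}|\nabla v|^2+\Big(\ell(Q)^2\fint_{W_Q^{2\kappa}}|h|\Big)^2 .
\]
Sum over $Q$, using $\delta^2|h|\lesssim1$ and $\int\delta|h|\lesssim1$.
\end{proof}

In particular, by \eqref{alpha},
\begin{equation}\label{as}
\sum_{Q\in\cD}\alpha_Qs_Q|Q|\lesssim1 .
\end{equation}

\subsection{The time derivative}
Fix $k\ge0$. Let $\zeta_I(t)$ be a smooth partition of unity indexed by the dyadic intervals of length $4^{-k}$, with $\zeta_I$ supported in $3I$ and $|\zeta_I'|\lesssim4^k$. For $Q=Q'\times I$ of side $\ell=2^{-k}$, put $\Psi_Q=\theta_ka_k\zeta_I(t)\one_{Q'}(x)$. Then $|\partial_t\Psi_Q|\lesssim\alpha_Q/\ell$, and the last sum in \eqref{bilinear} equals
\begin{equation}\label{time}
\sum_{Q}\int_\Omega(v-v_Q)\,\partial_t\Psi_Q+\sum_{Q}v_Q\int_\Omega\partial_t\Psi_Q .
\end{equation}

Telescoping along ancestors gives
\[
\int_{\{(x,t)\in Q'\times3I,\ 0<y\le\ell\}}|v-v_Q|\lesssim\sum_{R\subset Q'\times3I}s_R\,\ell(R)|R| .
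\]
So the first sum in \eqref{time} is bounded by a constant times
\[
\sum_Q\sum_{R\subset Q'\times3I}\frac{\ell(R)}{\ell(Q)}\,\alpha_Qs_R|R| .
\]
This is $O(1)$: apply the Cauchy--Schwarz inequality for each fixed value of $\ell(R)/\ell(Q)$, and use \eqref{alpha} and Lemma \ref{L:v}.

For the second sum let $\varphi_I(x)=\fint_{3I}\varphi(x,s)\,ds$. The integral of $\partial_t\Psi_Q$ over the cylinder $\{x_n>\varphi_I(x)\}$ vanishes. Therefore
\[
\Big|\int_\Omega\partial_t\Psi_Q\Big|\lesssim\alpha_Qb_Q|Q|,\qquad b_Q=\frac1\ell\fint_{Q'\times3I}|\varphi-\varphi_I| .
\]
We have
\[
b_Q^2|Q|\lesssim\ell^{-4}\int_{Q'}\iint_{3I\times3I}|\varphi(x,t)-\varphi(x,s)|^2 ,
\]
so the sequence $b_Q^2|Q|$ is Carleson by \eqref{LM}. Hence $\sum v_Q^2b_Q^2|Q|\lesssim\int_{Q_0}V^2\lesssim1$. By \eqref{alpha}, the second sum in \eqref{time} is $O(1)$ as well.

In the remaining term of \eqref{bilinear} we insert $\sum_{Q\in\cD}\phi_Q$, which equals $1$ on the support of $F$. By \eqref{as} we may replace $\nabla F$ by $g_Q$ on the support of $\phi_Q$. Both theorems are thus reduced to the estimate
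\begin{equation}\label{main}
\Big|\sum_{Q\in\cD}\int_\Omega\phi_Q\,Ag_Q\cdot\nabla v\Big|\lesssim1 .
\end{equation}
The series converges absolutely, because $\nabla v\in L^2$.

\subsection{The main term under the testing condition}
Assume \eqref{T}. We treat one index $j\le n-1$ at a time. In this subsection $g_Q$ denotes the scalar $\fint_Q\partial_ja$.

\smallskip\noindent\emph{Step 1: local solutions.}
For $T\in\cD$, take a ball $B$ of radius $C\ell(T)$ centred on $T$, and the solution $U=U_T$ given by \eqref{T}. If $C'$ is large, the set
\[
\mathcal F_T=T\cap\{M(N[\one_B\nabla U])\le C'\}
\]
has measure at least $|T|/2$. Let $\mathcal S$ be the stopping family with top cube $Q_0$.

To each $Q\in\cD$ we attach $U=U_{T(Q)}$ and $\chi=U-x_j$. Since $Q$ meets $\mathcal F_{T(Q)}$, integration in $x_n$ and \eqref{fubini} give $\fint_{W_Q^5}|\chi|\lesssim\ell(Q)$. By \eqref{moser},
\begin{equation}\label{Ubound}
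\sup_{W_Q^3}|\chi|\lesssim\ell(Q),\qquad\fint_{W_Q^3}|\nabla U|^2\lesssim1 .
\end{equation}

\smallskip\noindent\emph{Step 2: two fluxes.}
Consider the space-time vector fields
\[
\mathbf B=(A\nabla U,-\chi),\qquad\mathbf J=v\mathbf B-(\chi A^T\nabla v,0).
\]
The equations for $U$ and $v$ give
\[
\Div_{X,t}\mathbf B=0,\qquad\Div_{X,t}\mathbf J=Ae_j\cdot\nabla v+\chi h .
\]
For $Q\in\cD$ and any dyadic $R$, use the fields attached to $Q$ to define
\[
\mathcal B(Q,R)=\int\mathbf B\cdot(\phi_Q\nabla_{X,t}\phi_R-\phi_R\nabla_{X,t}\phi_Q).
\]
Define $\mathcal J(Q,R)$ in the same way from $\mathbf J$. These numbers vanish unless the supports of $\phi_Q$ and $\phi_R$ meet. In that case we call $Q$ and $R$ \emph{neighbours}. Both are antisymmetric in $(Q,R)$ when $T(Q)=T(R)$. Since $\sum_R\phi_R=1$,
\begin{equation}\label{conserve}
\sum_R\mathcal B(Q,R)=0,\qquad\sum_R\mathcal J(Q,R)=\int\phi_Q(Ae_j\cdot\nabla v+\chi h).
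\end{equation}
By \eqref{Ubound},
\begin{equation}\label{flux}
|\mathcal B(Q,R)|\lesssim|Q|,\qquad|\mathcal J(Q,R)-v_Q\mathcal B(Q,R)|\lesssim s_Q|Q| .
\end{equation}

\smallskip\noindent\emph{Step 3: a martingale.}
Let
\[
H_{Q_0}=0,\qquad H_Q=H_{\hat Q}+v_{\hat Q}(g_Q-g_{\hat Q}).
\]
This is a dyadic martingale. Since $\partial_ja$ is bounded, the sequence $|g_Q-g_{\hat Q}|^2|Q|$ is Carleson. By Doob's inequality and Lemma \ref{L:v}, the function $H^*=\sup_Q|H_Q|\one_Q$ satisfies
\begin{equation}\label{doob}
\|H^*\|_2^2\lesssim\sum_{Q\ne Q_0}v_{\hat Q}^2|g_Q-g_{\hat Q}|^2|Q|\lesssim\int_{Q_0}V^2\lesssim1 .
\end{equation}

For $Q,R\in\cD$ put $e(Q,R)=H_Q-H_R-v_Q(g_Q-g_R)$. Then $e(Q,Q)=0$, and
\begin{align*}
e(Q,R)-e(\hat Q,R)&=(v_{\hat Q}-v_Q)(g_Q-g_R),\\
e(Q,R)-e(Q,\hat R)&=(v_Q-v_{\hat R})(g_R-g_{\hat R}).
\end{align*}
Let $Q,R$ be neighbours. First replace the smaller cube by its ancestor of the size of the larger. This costs $O(\alpha_Qs_Q)$. Then replace both cubes by their parents until they coincide. A step from distinct cubes $P\supset Q$ and $P'\supset R$ costs $O(\alpha_Ps_P)$. As $P$ and $P'$ are disjoint, $\dist(Q,\partial P)\lesssim\ell(Q)$.

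For a fixed $P$, the cubes $Q\subset P$ with this property have total measure $O(|P|)$. Hence, by \eqref{as},
\begin{equation}\label{loops}
\sum_{\substack{Q,R\in\cD\\ \text{neighbours}}}|e(Q,R)|\,|Q|\lesssim\sum_{P\in\cD}\alpha_Ps_P|P|\lesssim1 .
\end{equation}

\smallskip\noindent\emph{Step 4: cancellation.}
Let $\cD_m=\{Q\in\cD:\ell(Q)\ge2^{-m}\}$, and put
\[
\mathcal E(Q,R)=g_Q\mathcal J(Q,R)-H_Q\mathcal B(Q,R).
\]
By \eqref{conserve}, \eqref{Ubound} and $\int\delta|h|\lesssim1$,
\[
\sum_{Q\in\cD_m}g_Q\int\phi_Q\,Ae_j\cdot\nabla v=\sum_{Q\in\cD_m}\sum_R\mathcal E(Q,R)+O(1).
\]
Call a pair of neighbours \emph{interior} if both lie in $\cD_m$ and $T(Q)=T(R)$. For such a pair, antisymmetry gives
\[
\mathcal E(Q,R)+\mathcal E(R,Q)=(g_Q-g_R)\big(\mathcal J(Q,R)-v_Q\mathcal B(Q,R)\big)-e(Q,R)\mathcal B(Q,R).
\]
By \eqref{flux}, \eqref{as} and \eqref{loops}, the interior pairs contribute $O(1)$.

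For any other pair, \eqref{flux} gives $|\mathcal E(Q,R)|\lesssim|Q|\inf_Q(V+H^*)$. In view of \eqref{doob}, it remains to check that the cubes $Q$ in these pairs form a Carleson family, uniformly in $m$.

This is clear for the cubes with $\ell(Q)\approx2^{-m}$. For the others, some $T\in\mathcal S$, possibly $Q_0$, contains exactly one of $Q$ and $R$. Then $\ell(Q)\lesssim\ell(T)$ and $\dist(Q,\partial T)\lesssim\ell(Q)$. Fix a dyadic cube $P$ and consider such $Q\subset P$.
\begin{itemize}
\item The cubes $T$ with $\ell(T)\le\ell(P)$ lie in $CP$. Each accounts for measure $O(|T|)$, and $\mathcal S$ is Carleson.
\item If $\ell(T)>\ell(P)$, then $\partial T$ misses the interior of $P$. So $\dist(Q,\partial P)\lesssim\ell(Q)$.
\end{itemize}
In both cases the total measure is $O(|P|)$. Letting $m\to\infty$ proves \eqref{main}, and with it Theorem \ref{T:T1}.\qed

\subsection{The main term under the Carleson condition}
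We now prove \eqref{main} under the hypotheses of Theorem \ref{T:DKP}. The argument is an integration by parts, as in the elliptic case \cite{MPT,Fen}.

Let $\mathcal L=L^2(\Omega_0,dZ/\delta)$. By Lemma \ref{L:v},
\begin{equation}\label{pair}
\int_{\Omega_0}|\Xi||\nabla v|\lesssim\|\Xi\|_{\mathcal L}.
\end{equation}
Let $\mathcal C$ be the class of smooth functions $b$ on $\Omega_0$ such that $\delta^{|\beta|}\partial^\beta b$ is bounded for all $\beta$ and lies in $\mathcal L$ for $\beta\ne0$. It is closed under products, and under division by members that are bounded below. Membership in $\mathcal L$ and $\mathcal C$ is always meant with uniform bounds.

Put
\[
\bar g=\sum_{Q\in\cD}\phi_Qg_Q,\qquad\bar A=\sum_Q\phi_Q\fint_{W_Q}A .
\]
By \eqref{alpha}, $\bar g\in\mathcal C$. By the Carleson condition, $\bar A\in\mathcal C$ and $A-\bar A\in\mathcal L$.

Define $\rho$ by $x_n=\rho+\varphi_{\gamma\rho}(x,t)$, where now $\varphi_s$ is the parabolic mollification of $\varphi$ at scale $s$ and $\gamma$ is small. Under \eqref{LM}, the pointwise and Carleson bounds for the derivatives of $\varphi_{\gamma\rho}$ in \cite[Chapter I, Lemma A]{HL}, with the chain rule, give
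\[
\rho\approx\delta,\qquad\partial_n\rho\approx1,\qquad\nabla\rho\in\mathcal C,\qquad\delta\,\partial_t\rho\in\mathcal L\cap L^\infty .
\]

Since $\nabla v$ and $v/\delta$ are in $L^2$, the cutoffs in the proof of Lemma \ref{L:dual} justify the integrations by parts below. In particular, if $\psi$ is smooth, vanishes outside the support of $\bar g$, and satisfies $|\psi|/\delta+|\nabla\psi|+\delta|\partial_t\psi|\lesssim1$, then
\begin{equation}\label{test}
\int_\Omega(A\nabla\psi\cdot\nabla v+v\,\partial_t\psi)=\int_\Omega h\psi=O(1).
\end{equation}

Let
\[
b=\frac{\bar A\bar g\cdot\nabla\rho}{\bar A\nabla\rho\cdot\nabla\rho}\in\mathcal C .
\]
The field $\bar A\bar g-b\bar A\nabla\rho$ is orthogonal to $\nabla\rho$. So it equals $\sum_{i<n}c_i(\partial_n\rho\,e_i-\partial_i\rho\,e_n)$ with $c_i\in\mathcal C$. Modulo $\mathcal L$, the $i$-th term is the bounded divergence-free field $\partial_n(c_i\rho)e_i-\partial_i(c_i\rho)e_n$, whose pairing with $\nabla v$ vanishes. Also $b\bar A\nabla\rho-A\nabla(b\rho)\in\mathcal L$. By \eqref{pair} and \eqref{test},
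\[
\int A\bar g\cdot\nabla v=\int A\nabla(b\rho)\cdot\nabla v+O(1)=-\int v\,\partial_t(b\rho)+O(1).
\]

Finally, let $c=b/(2\partial_n\rho)\in\mathcal C$, so that $b\rho=\partial_n(c\rho^2)-\rho^2\partial_nc$. Integrate by parts in $x_n$ in the first term, and apply \eqref{test} to the second:
\[
\int v\,\partial_t(b\rho)=-\int\partial_nv\,\partial_t(c\rho^2)+\int A\nabla(\rho^2\partial_nc)\cdot\nabla v+O(1).
\]
Both $\partial_t(c\rho^2)$ and $\nabla(\rho^2\partial_nc)$ lie in $\mathcal L$, so the right side is $O(1)$ by \eqref{pair}. This proves \eqref{main}, and hence $(D_{L^*})_{p'}$ implies $(R_L)_p$. The converse is Proposition \ref{P:RtoD}. Theorem \ref{T:DKP} is proved.\qed

\end{document}
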